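\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainq}{Theorem \ref{Quadrics}}
\newtheorem*{mainh}{Theorem \ref{Hypersurfaces}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sus}{\Sigma^\infty_+}
\begin{document}
\title{Large intersections of quadrics without a point of odd degree over a field of cohomological dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There is a field $F$ of cohomological dimension $1$ and a smooth complete intersection of $12$ quadrics in $\PP^{39}_F$ with no zero-cycle of odd degree. For every large power of two $d$, the same field carries a smooth hypersurface of degree $d$ in more than $d^{1.73}$ variables with no zero-cycle of odd degree. The proofs use Merkurjev's theorem, the Riemann--Roch theorem on a conic, and a Lefschetz theorem indexed by the subgraphs of a cube.
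\end{abstract}

{\em Keywords}: zero-cycles, systems of quadratic forms, fields of cohomological dimension $1$, Kato--Kuzumaki properties, Lefschetz theorem.

MSC 2020. Primary: 14G05, 12G10, 14C35; Secondary: 11E76, 14M10, 55P42.

\section{Introduction}

Let $F$ be a field of characteristic zero. If $F$ is $C_1$, then it has cohomological dimension at most $1$, and any $r$ quadratic forms over $F$ in more than $2r$ variables have a common nontrivial zero. For a real number $\varepsilon>0$, say that $F$ is $C^0_\varepsilon$ if, over every finite extension of $F$, every projective hypersurface of degree $d$ in more than $d^\varepsilon$ variables has a zero-cycle of degree $1$. Kato and Kuzumaki \cite{KK} conjectured that fields of cohomological dimension $1$ are $C_1^0$.

Colliot-Th\'el\`ene and Madore \cite{CTM} disproved this. Over suitable fields of cohomological dimension $1$, they found a cubic surface, and an intersection of two quadrics in $\PP^4$, with no zero-cycle of degree $1$. Each of these has one more variable than the $C_1$ condition permits. We show that the excess can be much larger.

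\begin{thm}\label{Quadrics}
There is a field $F$ of characteristic zero and cohomological dimension $1$, and a smooth complete intersection of $12$ quadrics in $\PP^{39}_F$, which has no point in any extension of $F$ of odd degree.

More generally, for every $r\ge1$ there is such an intersection of $r$ quadrics over $F$ in $2r+16\lfloor r/12\rfloor\ge(10r-44)/3$ variables.
\end{thm}

\begin{thm}\label{Hypersurfaces}
Let $\delta=\log_2(10/3)=1.7369\ldots$ Over the same field $F$, for every $d=2^j\ge8$, there is a smooth hypersurface of degree $d$ in more than $d^\delta/22$ variables which has no point in any extension of odd degree.

In particular, $F$ is not $C^0_\varepsilon$ for any $\varepsilon<\delta$.
\end{thm}

These statements should be compared with the following results.

Ax \cite{Ax} constructed fields of cohomological dimension $1$ which are not $C_i$ for any $i$, but his hypersurfaces have zero-cycles of degree $1$. Merkurjev's fields of large $u$-invariant \cite{Mu} are not $C_2^0$, but they have cohomological dimension $2$. In dimension $1$, besides \cite{CTM}, there are Colliot-Th\'el\`ene's forms of prime degree $p\ge5$ in $p+1$ variables \cite{CT}. See \cite{GS} for a recent account of the Kato--Kuzumaki conjecture.

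By Lang's method of substitution \cite{Lang}, the two examples of \cite{CTM} contradict $C^0_\varepsilon$ for $\varepsilon<\log_34=1.26\ldots$ and for $\varepsilon<\log_2(5/2)=1.32\ldots$ respectively. The most that we can extract from the published examples is $r$ quadrics in $3r-O(1)$ variables, hence $\varepsilon<\log_23=1.58\ldots$ (Remark (1) of Section 6). Theorem \ref{Quadrics} goes beyond $3r$. In the other direction, a theorem of Leep \cite{Leep} shows that, over a field of cohomological dimension $1$, any $r$ quadratic forms in more than $r(r+1)$ variables have a common zero.

One would like to know whether some field of cohomological dimension $1$ fails to be $C_2^0$, or even fails to be $C_i^0$ for all $i$. We do not settle this. Our examples also concern only the prime $2$ and, unlike those of \cite{CTM}, are not defined over $\mathbb Q$.

\medskip

The field is built as in \cite{CTM}, by splitting conics and making extensions of odd degree. The twelve quadrics come from three hermitian forms of rank $5$, relative to three different involutions of a triquadratic extension. Their zeros give points on a smooth variety $X$ of dimension $20$, which geometrically contains a product $\Lambda$ of eight lines. The property that survives the construction is the congruence
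\[
\chi(X,\xi)\equiv\chi(\Lambda,\xi|_\Lambda)\pmod 2\qquad\text{for all }\xi\in K_0(X).
\]
The class of a rational point would violate it.

Parities of Euler characteristics are used in \cite[\S\S4--5]{CTM}, where \S5 follows an argument of Koll\'ar, and systematically in \cite{ELW}. Controlling function fields of Severi--Brauer varieties through $K_0$ is the idea behind the index reduction formula of \cite{SVdB}. The main new step is Section 4. The product $\Lambda$ is not defined over the ground field, but we show that it is canonical up to stable homotopy, in a sense strong enough to carry no Brauer obstruction.

\section{Construction of fields of cohomological dimension 1}

We use the case $p=2$ of \cite[Th\'eor\`eme 2.3]{CTM}, and include a short proof.

\begin{prop}\label{Tower}
Let $k$ be a field of characteristic zero and $\mathbf P$ a property of extensions of $k$, invariant under isomorphism. Assume that
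\begin{itemize}
\item[(0)] $\mathbf P(k)$ holds;
\item[(1)] $\mathbf P(K)$ implies $\mathbf P(K')$ for every finite extension $K'/K$ of odd degree;
\item[(2)] $\mathbf P(K)$ implies $\mathbf P(K(Y))$ for every smooth conic $Y$ over $K$;
\item[(3)] $\mathbf P$ is preserved by filtered unions.
\end{itemize}
Then $\mathbf P$ holds for some extension $F_0$ of $k$ whose absolute Galois group is a pro-$2$-group of cohomological dimension at most $1$.
\end{prop}

\begin{proof}
By (1) and (3), the property passes from $K$ to the fixed field of a Sylow $2$-subgroup of its absolute Galois group. By (2) and (3), it passes from $K$ to the union of the function fields of all finite products of $K$-conics. Apply these two operations alternately, countably many times, and let $F_0$ be the union.

Every polynomial of odd degree over $F_0$ has a root, so the absolute Galois group is pro-$2$. Every conic over $F_0$ has a point. By Merkurjev's theorem \cite{M}, quaternion algebras generate the $2$-torsion of the Brauer group, so $H^2(F_0,\ZZ/2)=0$. This gives the bound on the dimension \cite[I.\S4.1, Prop.~21]{Serre}.
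\end{proof}

The next lemma will allow us to work with singular systems of equations.

\begin{lem}\label{Smoothing}
Let $F_0$ be a field of characteristic zero and $F=\bigcup_nF_0((t^{1/n}))$. Then $F$ and $F_0$ have the same absolute Galois group. Suppose that $r$ forms of degree $d$ in $N>r$ variables have no common nontrivial zero over $F_0$. Then there is a smooth complete intersection of $r$ hypersurfaces of degree $d$ in $\PP^{N-1}_F$ with no $F$-point.
\end{lem}

\begin{proof}
The field $F$ is henselian, with divisible value group and residue field $F_0$ of characteristic zero. This gives the first assertion. Let $f_1,\dots,f_r$ be the given forms, and choose forms $g_1,\dots,g_r$ of degree $d$ over $F_0$ defining a smooth complete intersection. Since $t$ is transcendental over $F_0$, the forms $f_i+tg_i$ also define a smooth complete intersection. A common zero, scaled to be integral with one unit coordinate, would reduce to a nontrivial zero of the $f_i$.
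\end{proof}

\section{Three hermitian forms}

Let $\Gamma\cong(\ZZ/2)^3$, written multiplicatively, with generators $s_1,s_2,s_3$. The \emph{cube} is the graph with vertex set $\Gamma$ and edges $\{v,vs_i\}$. Let $\mathscr E$ be its set of $12$ edges. The group $\Gamma$ has three orbits on $\mathscr E$, one for each $i$.

Let $P=\prod_{v\in\Gamma}\PP^4_\CC$, with coordinates $x_{v,1},\dots,x_{v,5}$ on the factor $v$. To each edge $e=\{v,w\}$ attach the bilinear form
\[
b_e=\sum_{1\le j,l\le5}a^{v,w}_{jl}\,x_{v,j}\,x_{w,l},\qquad a^{w,v}_{lj}=a^{v,w}_{jl}.
\]
Let $B\cong\mathbb A^{300}_\CC$ be the space of coefficients, and let $\mathcal X\subset B\times P$ be defined by the twelve equations $b_e=0$. The group $\Gamma$ acts on everything by translating the indices $v,w$. The projection $\mathcal X\to P$ is a $\Gamma$-equivariant vector bundle. We write $X_b$ for the fibre of $\mathcal X$ over a point $b$ of $B$.

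\begin{lem}\label{Lines}
For every point $b$ of $B$ with values in an algebraically closed field, $X_b$ contains a product $\Lambda=\prod_v\Lambda_v$ of lines $\Lambda_v\subset\PP^4$.
\end{lem}

\begin{proof}
Such products are the zeros of a section of the bundle $\bigoplus_{\{v,w\}\in\mathscr E}\mathcal S_v^\vee\otimes\mathcal S_w^\vee$ on $\prod_v\mathrm{Gr}(2,5)$, where $\mathcal S_v$ is the tautological subbundle of the factor $v$. The rank and the dimension are both $48$. In terms of Schubert classes, the top Chern class of one summand is
\[
\sigma_{22}\otimes1+\sigma_{21}\otimes\sigma_1+\sigma_2\otimes\sigma_{11}+\sigma_{11}\otimes\sigma_2+\sigma_1\otimes\sigma_{21}+1\otimes\sigma_{22}.
\]
Expand the product of these twelve classes. Every term has nonnegative degree. The cube is bipartite, so one term has $\sigma_2^3$ at four vertices and $\sigma_{11}^3$ at the other four. This term has degree $1$, as $\sigma_2^3$ and $\sigma_{11}^3$ are both the class of a point on $\mathrm{Gr}(2,5)$. Thus the top Chern class is nonzero and every section has a zero.
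\end{proof}

Let $B^0\subset B$ be the largest open set on which $\Gamma$ acts freely and over which, for every $I\subset\mathscr E$, the variety $\{b_e=0,\ e\in I\}\subset B\times P$ is smooth. These varieties are vector bundles over $P$, and $\Gamma$ acts faithfully on $B$. Hence $B^0$ is nonempty, by generic smoothness. It is defined over $\mathbb Q$. Put
\[
S=B^0/\Gamma,\qquad \mathcal X_S=(\mathcal X|_{B^0})/\Gamma,\qquad k=\CC(S),\qquad L=\CC(B).
\]
Let $X$ be the generic fibre of $\mathcal X_S\to S$. It is smooth and projective over $k$, of pure dimension $20$. The extension $L/k$ is Galois with group $\Gamma$.

For $x\in L^5$ and $i=1,2,3$, put
\[
h_i(x)=\sum_{j,l}a^{1,s_i}_{jl}\,x_j\,s_i(x_l).
\]
This is a hermitian form for the involution $s_i$. Its values lie in the fixed field of $s_i$, which has degree $4$ over $k$. After a choice of bases, $(h_1,h_2,h_3)$ is therefore a system of $12$ quadratic forms in $40$ variables over $k$.

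\begin{lem}\label{Zeros}
Let $K/k$ be an extension such that $L\otimes_kK$ is a field. If the twelve forms have a common nontrivial zero over $K$, then $X(K)\ne\varnothing$.
\end{lem}

\begin{proof}
Let $x\in(L\otimes_kK)^5$ be such a zero. The formula $x_{v,j}=v(x_j)$ defines a $\Gamma$-equivariant point of $P$ with values in $L\otimes_kK$. At this point $b_{\{v,vs_i\}}$ takes the value $v(h_i(x))=0$. The point therefore descends to a $K$-point of $X$.
\end{proof}

Let $K$ be any extension of $k$, and $\bar K$ an algebraic closure. A $k$-embedding of $L$ in $\bar K$ identifies $X_{\bar K}$ with a fibre $X_b$. Changing the embedding only permutes the factors of $P$, so it makes sense to speak of a product of lines $\Lambda\subset X_{\bar K}$. For $\xi\in K_0(X_K)$, put
\[
\varphi(\xi)=\chi(X_{\bar K},\xi)-\chi(\Lambda,\xi|_\Lambda)\in\ZZ,
\]
where restriction is the pullback in $K_0$. Corollary \ref{Independence} will show that $\varphi$ does not depend on $\Lambda$. The next statement, which provides condition (0) of Proposition \ref{Tower}, holds for any choice of $\Lambda$.

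\begin{prop}\label{Start}
\textup{(a)} If $x\in X(K)$, then $\varphi([\OO_x])=1$.

\textup{(b)} For every $\xi\in K_0(X)$, the integer $\varphi(\xi)$ is even.
\end{prop}

\begin{proof}
(a) By the projection formula, $\chi(\Lambda,[\OO_x]|_\Lambda)$ is the rank at $x$ of the class $[\OO_\Lambda]\in K_0(X_{\bar K})$. This rank is zero because $\dim\Lambda=8<20$.

(b) Since $\mathcal X\to P$ is an equivariant vector bundle, the pullback $K_0^\Gamma(P)\to K_0^\Gamma(\mathcal X)$ is an isomorphism \cite[Theorem 4.1]{Th}. Coherent sheaves extend from open subsets and from generic fibres, and all the varieties involved are smooth. So the maps
\[
K_0^\Gamma(\mathcal X)\to K_0^\Gamma(\mathcal X|_{B^0})=K_0(\mathcal X_S)\to K_0(X)
\]
are surjective. Hence $\xi_L$ is the restriction of a $\Gamma$-invariant element of $K_0(P)$.

The group $K_0(P)$ has the basis $\OO(\mathbf n)$, $\mathbf n=(n_v)\in\{0,\dots,4\}^\Gamma$, which $\Gamma$ permutes. For $I\subset\mathscr E$, let $d_v(I)$ be the number of edges of $I$ through $v$. The Koszul complex gives
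\[
\varphi(\OO(\mathbf n))=\sum_{I\subset\mathscr E}(-1)^{|I|}\prod_v\binom{n_v-d_v(I)+4}{4}-\prod_v(n_v+1).
\]
This function of $\mathbf n$ is $\Gamma$-invariant, and orbits with more than one element have even cardinality. It thus suffices to treat $\mathbf n=(n,\dots,n)$.

For the same reason, only the $\Gamma$-stable sets $I$ then contribute modulo $2$. There are $\binom3j$ of these with all $d_v(I)$ equal to $j$. Modulo $2$, the sum over $I$ is therefore
\[
\sum_{j=0}^3(-1)^j\binom3j\binom{n-j+4}{4}=n+1.
\]
The remaining term is $(n+1)^8\equiv n+1$.
\end{proof}

\section{A Lefschetz theorem along the cube}

In this section varieties are complex and carry the analytic topology. We work in the $\infty$-categories of spaces and of spectra. We write $\map$ for mapping spectra and $\Map$ for mapping spaces. A spectrum is \emph{$n$-connective} if its homotopy groups vanish in degrees less than $n$.

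The divisors $b_e=0$ are not ample on $P$, and the usual Lefschetz theorem gives a range far too small for a subvariety of real dimension $16$. We apply it instead to all the subgraphs of the cube at once. For $I\subset\mathscr E$, let $V(I)$ be the set of endpoints of the edges in $I$.

\begin{lem}\label{Count}
If $I$ is nonempty, then $2|V(I)|-|I|\ge3$.
\end{lem}

\begin{proof}
Put $m=|V(I)|$. Each vertex lies on three edges, so $2m-|I|\ge m/2$. This suffices for $m\ge5$. For $m=2,3,4$ we have $|I|\le1,2,4$ respectively, since the cube has no triangle.
\end{proof}

A \emph{subgraph} is a pair $G=(V,I)$ with $I\subset\mathscr E$ and $V(I)\subset V\subset\Gamma$. For $b\in B^0(\CC)$, put
\[
\Pi_G=\prod_{v\in V}\PP^1,\qquad P_G=\prod_{v\in V}\PP^4,\qquad X_G(b)=\{b_e=0,\ e\in I\}\subset P_G.
\]
With the projections, these form three \emph{diagrams} $\Pi_\bullet$, $P_\bullet$, $X_\bullet(b)$, that is, contravariant functors on the ordered set of subgraphs. Their values on the whole cube are $\Pi=(\PP^1)^\Gamma$, $P$ and $X_b$.

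Let $W$ be the variety of families $\lambda=(\lambda_v)_{v\in\Gamma}$ of injective linear maps $\CC^2\to\CC^5$. Each $\lambda$ defines a morphism of diagrams $\Pi_\bullet\to P_\bullet$. Let $\mathscr L(b)$ be the homotopy fibre product of
\[
W\longrightarrow\Map(\Sus\Pi_\bullet,\Sus P_\bullet)\longleftarrow\Map(\Sus\Pi_\bullet,\Sus X_\bullet(b)),
\]
where the mapping spaces are taken in diagrams of spectra. We shall use two features of this space.
\begin{itemize}
\item Evaluation on the whole cube attaches to each point of $\mathscr L(b)$ a stable map $\Sus\Pi\to\Sus X_b$.
\item If $\lambda$ maps $\Pi$ into $X_b$, then it maps each $\Pi_G$ into $X_G(b)$. It thus defines a point of $\mathscr L(b)$, whose stable map is $\Sus\lambda$.
\end{itemize}

\begin{thm}\label{Lefschetz}
The space $\mathscr L(b)$ is nonempty and $2$-connected.
\end{thm}

\begin{proof}
The variety $W$ is the complement of a closed subset of codimension $4$ in an affine space, so it is $2$-connected. Let $N$ be the fibre of $\Sus X_\bullet(b)\to\Sus P_\bullet$. It suffices to show that $\map(\Sus\Pi_\bullet,N)$ is $3$-connective. Indeed, all the homotopy fibres of $\mathscr L(b)\to W$ are then nonempty and $2$-connected.

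For a diagram of spectra $A$, put
\[
A^\circ(G)=\operatorname{fib}\Bigl(A(G)\to\lim_{G'\subsetneq G}A(G')\Bigr).
\]
Enumerate the subgraphs so that each comes after all those it contains, and restrict morphisms of diagrams to the initial segments. This presents $\map(\Sus\Pi_\bullet,N)$ as the top of a finite tower whose successive fibres are the spectra $\map(\Sus\Pi_G,N^\circ(G))$. We show that each of these is $3$-connective.

Call the edges and the isolated vertices of $G$ its \emph{maximal cells}. Deleting a set $M$ of maximal cells leaves a subgraph $G-M$. For any $G'\subsetneq G$, the nonempty sets $M$ with $G'\subset G-M$ form an ordered set with a largest element. By cofinality \cite[Theorem 4.1.3.1]{HTT}, $A^\circ(G)$ is therefore the total fibre of the cubical diagram $M\mapsto A(G-M)$.

If $G$ has no edge, then $N$ vanishes on all its subgraphs, and $N^\circ(G)=0$.

Suppose that $G=(V,I)$ with $I\neq\varnothing$. Put $m=|V(I)|$, and let $m_0$ be the number of isolated vertices. Deleting an edge does not change $P_\bullet$, so $(\Sus P_\bullet)^\circ(G)=0$. Hence $N^\circ(G)=(\Sus X_\bullet(b))^\circ(G)$.

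Put $P'=\prod_{v\in V(I)}\PP^4$. For $e\in I$, let $D_e\subset P'$ be the divisor $b_e=0$, and let $D=\bigcup_{e\in I}D_e$. The cubical diagram to be considered is the smash product of
\begin{itemize}
\item the diagram $J\mapsto\Sus\bigcap_{e\in J}D_e$, indexed by the subsets $J$ of $I$, and
\item one arrow $\Sus\PP^4\to\Sus(\mathrm{point})$ for each isolated vertex.
\end{itemize}
Triangulate $P'$ so that the $D_e$ are subcomplexes. The first diagram then has total cofibre $\Sigma^\infty(P'/D)$, and its total fibre is the $|I|$-fold desuspension of this. So
\[
N^\circ(G)\simeq\Sigma^{-|I|}\Sigma^\infty(P'/D)\wedge(\Sigma^\infty\PP^4)^{\wedge m_0}.
\]

The divisor $D$ is ample on $P'$, so $P'\setminus D$ is smooth and affine of dimension $4m$. By the theorem of Andreotti and Frankel \cite{AF}, its integral cohomology vanishes above degree $4m$. By duality,
\[
H_j(P',D;\ZZ)\cong H^{8m-j}(P'\setminus D,\ZZ)=0\qquad\text{for }j<4m.
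\]
Thus $\Sigma^\infty(P'/D)$ is $4m$-connective. The reduced suspension spectrum $\Sigma^\infty\PP^4$ is $2$-connective. It follows that $N^\circ(G)$ is $(4m-|I|+2m_0)$-connective.

Finally, $\Pi_G$ is a finite complex of dimension $2m+2m_0$. So the spectrum $\map(\Sus\Pi_G,N^\circ(G))$ is $(2m-|I|)$-connective, and Lemma \ref{Count} concludes the proof.
\end{proof}

\begin{cor}\label{Independence}
For every extension $K/k$, the homomorphism $\varphi\colon K_0(X_K)\to\ZZ$ is independent of $\Lambda$ and of $\bar K$. It is compatible with extension of $K$. If $K'/K$ is finite and $\xi\in K_0(X_{K'})$, then $\varphi(N_{K'/K}\xi)=[K':K]\,\varphi(\xi)$, where $N_{K'/K}$ is the pushforward.
\end{cor}

\begin{proof}
A point $b$ of $B^0$, a class on $X_b$ and two products of lines in $X_b$ are all defined over a finitely generated field, which embeds in $\CC$. So we may compare the two products over $\CC$. They are the images of two embeddings $\lambda,\lambda'\colon\Pi\to X_b$ given by points of $W$. As $\mathscr L(b)$ is connected, $\lambda$ and $\lambda'$ are stably homotopic. They therefore induce the same map on topological $K$-theory. On $\Pi$, the Euler characteristic depends only on the topological class.

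This proves independence of $\Lambda$. Independence of $\bar K$ and compatibility with extensions follow at once. For the last assertion, $(N_{K'/K}\xi)_{\bar K}$ is the sum of the images of $\xi$ under the $K$-embeddings of $K'$ in $\bar K$. By what precedes, each image contributes $\varphi(\xi)$.
\end{proof}

The vanishing of $\pi_1$ and $\pi_2$ gives the following statement for families.

\begin{cor}\label{Family}
Let $q\colon Z'\to Z$ be a morphism of smooth complex algebraic varieties over $S$, and let $\xi\in K_0(\mathcal X_S\times_SZ)$. Suppose given an $S$-morphism $b\colon Z'\to B^0$ and a morphism $\lambda\colon Z'\to W$ such that $\lambda(z)$ maps $\Pi$ into $X_{b(z)}$ for all $z\in Z'$. Let $p\colon\Pi\times Z'\to Z'$ be the projection, and put
\[
\mathscr M=\det Rp_*\lambda^*\xi\in\Pic Z'.
\]
Then $c_1(\mathscr M)$ belongs to $q^*H^2(Z,\ZZ)$.
\end{cor}

\begin{proof}
For each subgraph $G$, the $X_G(b)$ are the fibres of a smooth proper family over $B^0$, hence of a fibre bundle. The diagram $X_\bullet(b)$, and with it $\mathscr L(b)$, is thus a functor of $b$ on the fundamental $\infty$-groupoid of $B^0$. (See \cite{ABG} for this description of parametrized spaces and spectra.) The construction is equivariant for $\Gamma$, which acts freely on $B^0$ and also acts on $W$ and on the set of subgraphs. It therefore defines a fibration $\hat S\to S$ with fibres $\mathscr L(b)$.

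Let $\Pi_S=(\Pi\times B^0)/\Gamma$, a bundle over $S$. The whole cube is a $\Gamma$-stable subgraph. Evaluating on it gives, over $\hat S$, a tautological fibrewise stable map $f$ from the pullback of $\Pi_S$ to the pullback of $\mathcal X_S$.

Put $\hat Z=Z\times_S\hat S$. By Theorem \ref{Lefschetz} and the Serre spectral sequence, the map $H^2(Z,\ZZ)\to H^2(\hat Z,\ZZ)$ is an isomorphism. Regard $\xi$ as a class in topological $K$-theory. The stable map $f$ pulls it back to a class
\[
f^*\xi\in KU^0(\Pi_S\times_S\hat Z).
\]
The bundle $\hat p\colon\Pi_S\times_S\hat Z\to\hat Z$ has compact fibres and a complex vertical tangent bundle. So it has a Gysin map $\hat p_!$, which commutes with base change. Define
\[
c=c_1(\hat p_!f^*\xi)\in H^2(\hat Z,\ZZ)=H^2(Z,\ZZ).
\]

The pair $(b,\lambda)$ defines a lift $Z'\to\hat Z$ of $q$. Along this lift the bundle $\Pi_S$ becomes $\Pi\times Z'$, and $f$ becomes the stabilization of $\lambda$. Hence $q^*c=c_1(p_!\lambda^*\xi)$.

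It remains to note that $p_!$ agrees with $Rp_*$ on algebraic classes. Indeed, $K_0(\Pi\times Z')$ is generated over $K_0(Z')$ by line bundles from $\Pi$. Both maps are $K_0(Z')$-linear and send such a line bundle to its Euler characteristic.
\end{proof}

\section{Function fields of conics}

We now establish condition (2) of Proposition \ref{Tower}. Fix a product of lines $\Lambda\subset X_{\bar k}$.

\begin{prop}\label{Even}
Let $K$ be an extension of $k$, let $Y$ be a smooth conic over $K$ with no rational point, and let $\xi\in K_0(X_K\times_KY)$. Then the direct image of $\xi|_{\Lambda\times Y_{\bar K}}$ in $K_0(Y_{\bar K})$ has even degree.
\end{prop}

\begin{proof}
Call this degree $d'$. The conic and the class are defined over a subfield finitely generated over $k$, and the conic has no point over that subfield either. So we may assume that $K$ is finitely generated over $k$, hence over $\CC$.

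Choose a finite extension $K'\subset\bar K$ of $K$ which contains $L$ and over which the eight lines of $\Lambda$ are defined. Choose linear parametrizations of these lines over $K'$. Spreading out, we obtain:
\begin{itemize}
\item a smooth connected complex variety $U$ over $S$ with function field $K$;
\item a smooth conic bundle $Z\to U$ with generic fibre $Y$, and an extension of $\xi$ to $\mathcal X_S\times_SZ$;
\item a connected finite \'etale cover $U'\to U$ with function field $K'$, of degree $n$ say;
\item an $S$-morphism $b\colon U'\to B^0$, and a morphism $\lambda\colon U'\to W$ which parametrizes products of lines in the fibres $X_{b(u)}$.
\end{itemize}

Apply Corollary \ref{Family} to $q\colon Z'=Z\times_UU'\to Z$. The line bundle $\mathscr M$ has degree $d'$ on the fibres of $Z'\to U'$, and $c_1(\mathscr M)=q^*c$ for some $c\in H^2(Z,\ZZ)$. Its norm $N_q\mathscr M\in\Pic Z$ has degree $nd'$ on the fibres of $Z\to U$, and
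\[
c_1(N_q\mathscr M)=q_*q^*c=nc.
\]

By the Kummer sequence and Artin's comparison of \'etale and singular cohomology with finite coefficients, $c_1$ induces an injection
\[
\Pic(Z)/n\hookrightarrow H^2(Z,\ZZ/n).
\]
Thus $N_q\mathscr M\cong\mathscr N^{\otimes n}$ for some algebraic line bundle $\mathscr N$ on $Z$. The restriction of $\mathscr N$ to $Y$ has degree $d'$. On a conic with no rational point, every line bundle has even degree.
\end{proof}

\begin{thm}\label{Step}
Let $K$ be an extension of $k$, and $Y$ a smooth conic over $K$. If $\varphi$ takes only even values on $K_0(X_K)$, then it takes only even values on $K_0(X_{K(Y)})$.
\end{thm}

\begin{proof}
Every class on $X_{K(Y)}$ is the generic fibre $\xi_\eta$ of a class $\xi\in K_0(X_K\times_KY)$. Let $\rho$ and $d$ be the rank and degree of the direct image of $\xi$ on $Y$. Let $\rho'$ and $d'$ be the rank and degree of the direct image of $\xi|_{\Lambda\times Y_{\bar K}}$ on $Y_{\bar K}$. By base change,
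\[
\varphi(\xi_\eta)=\rho-\rho'.
\]
If $Y$ has a rational point $y$, then $\rho-\rho'$ also equals $\varphi(\xi_y)$, which is even.

Suppose that $Y$ has no rational point. Let $\zeta\in K_0(X_K)$ be the direct image of $\xi$. Base change and the Riemann--Roch theorem on $Y_{\bar K}\cong\PP^1$ give
\[
\varphi(\zeta)=\chi(X_K\times Y,\xi)-\chi(\Lambda\times Y_{\bar K},\xi)=(\rho+d)-(\rho'+d').
\]
Here $\varphi(\zeta)$ is even by hypothesis. The integer $d$ is even, being the degree of a line bundle on $Y$. The integer $d'$ is even by Proposition \ref{Even}. Hence $\rho-\rho'$ is even.
\end{proof}

\begin{thm}\label{Hermitian}
There is an extension $F_0$ of $k$, whose absolute Galois group is a pro-$2$-group of cohomological dimension $1$, such that $L\otimes_kF_0$ is a field and the twelve quadratic forms of Section 3 have no common nontrivial zero in $F_0^{40}$.
\end{thm}

\begin{proof}
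For an extension $K$ of $k$, let $\mathbf P(K)$ be the conjunction of two properties:
\begin{itemize}
\item[(i)] $\varphi$ takes only even values on $K_0(X_K)$;
\item[(ii)] $L\otimes_kK$ is a field.
\end{itemize}
We check the conditions of Proposition \ref{Tower}.

For (i), condition (0) is Proposition \ref{Start}(b). Condition (1) follows from the norm formula of Corollary \ref{Independence}, and condition (2) is Theorem \ref{Step}. Condition (3) holds because $K_0$ commutes with filtered unions of fields.

Property (ii) holds for $k$. It is preserved by extensions of odd degree, since $[L:k]=8$. It is also preserved by regular extensions and by filtered unions.

Let $F_0$ be the field given by Proposition \ref{Tower}. It has an extension of degree $8$, so its cohomological dimension is exactly $1$. By (i) and Proposition \ref{Start}(a), $X(F_0)$ is empty. Lemma \ref{Zeros} concludes the proof.
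\end{proof}

\section{Quadrics and hypersurfaces, and some remarks}

Let $F_0$ be as in Theorem \ref{Hermitian}, and let $F=\bigcup_nF_0((t^{1/n}))$. By Lemma \ref{Smoothing}, $F$ has cohomological dimension $1$ and no nontrivial extension of odd degree. It is therefore enough to find varieties with no $F$-point.

\begin{mainq}
For every $r\ge1$, there is a smooth complete intersection of $r$ quadrics over $F$ in $N(r)=2r+16\lfloor r/12\rfloor$ variables with no point in any extension of odd degree. In particular $N(12)=40$.
\end{mainq}

\begin{proof}
Write $r=12u+s$ with $0\le s\le11$. Take $u$ copies of the system of Theorem \ref{Hermitian} and $s$ copies of the norm form of a quadratic extension of $F_0$, all in disjoint sets of variables. This gives $r$ quadratic forms in $40u+2s=N(r)$ variables with no common nontrivial zero over $F_0$. Apply Lemma \ref{Smoothing}. Note that $N(r)=(10r-4s)/3\ge(10r-44)/3$.
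\end{proof}

\begin{mainh}
For every $d=2^j\ge8$, there is a smooth hypersurface of degree $d$ over $F$ in more than $d^\delta/22$ variables with no point in any extension of odd degree.
\end{mainh}

\begin{proof}
We use Lang's substitution to construct anisotropic forms $f_j$ over $F_0$, of degree $2^j$ in $n_j$ variables. Let $f_3$ be the norm form of $L\otimes_kF_0$, so that $n_3=8$. Given $f_j$, take the $n_j$ quadratic forms $q_1,\dots,q_{n_j}$ over $F_0$ of the preceding proof, and put $f_{j+1}=f_j(q_1,\dots,q_{n_j})$. This form is anisotropic, and $n_{j+1}=N(n_j)$. Hence
\[
n_{j+1}-\frac{44}7\ \ge\ \frac{10}3\Bigl(n_j-\frac{44}7\Bigr).
\]
It follows that
\[
n_j>\frac{12}7\Bigl(\frac{10}3\Bigr)^{j-3}=\frac{81}{1750}\,d^{\delta}>\frac{d^\delta}{22}.
\]
Apply Lemma \ref{Smoothing} to $f_j$.
\end{proof}

\textbf{Remarks.}

(1) Here is how to reach $3r-O(1)$ variables from \cite{CTM}. Let $E$ be their field for the prime $2$, and $q_1,q_2$ their pair of forms in five variables. By the theorem of Amer and Brumer \cite{Brumer}, $q=q_1+tq_2$ is anisotropic over $E(t)$. The form $q\perp\langle-\det q\rangle$ is anisotropic as well. Otherwise $q$ would be a neighbour of a $3$-fold Pfister form, and such Pfister forms split over a field of cohomological dimension $2$. Substituting polynomials in $t$ of degree less than $e$ for the six variables gives $2e+O(1)$ quadratic forms in $6e$ variables with no common zero over $E$.

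\medskip

(2) One may try $j$ involutions and hermitian forms of rank $c>j$. The ratio of variables to equations is then $2c/j$, and the lines must be replaced by linear spaces of dimension $c-j-1$. The dimension count of Theorem \ref{Lefschetz} for the whole graph requires $c<3j/2+1$, and the count for a single edge excludes $j=1$. Under these constraints the largest ratio is $10/3$, attained at $(j,c)=(3,5)$. So changing these parameters will not improve $\delta$.

\medskip

(3) A system of $r$ quadratic forms in more than $4r$ variables, with no zero of odd degree over a field of cohomological dimension $1$, would give such a field which is not $C_2^0$. We do not know whether such a system exists.

\begin{thebibliography}{99}
\bibitem{ABG} M. Ando, A. Blumberg \& D. Gepner, ``Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map'', \textit{Geom. Topol.} \textbf{22} (2018), 3761--3825.

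\bibitem{AF} A. Andreotti \& T. Frankel, ``The Lefschetz theorem on hyperplane sections'', \textit{Ann. of Math.} \textbf{69} (1959), 713--717.

\bibitem{Ax} J. Ax, ``A field of cohomological dimension $1$ which is not $C_1$'', \textit{Bull. Amer. Math. Soc.} \textbf{71} (1965), 717.

\bibitem{Brumer} A. Brumer, ``Remarques sur les couples de formes quadratiques'', \textit{C. R. Acad. Sci. Paris} S\'er. A \textbf{286} (1978), 679--681, Th\'eor\`eme 1.

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, ``Fields of cohomological dimension one versus $C_1$-fields'', arXiv:math/0502194.

\bibitem{CTM} J.-L. Colliot-Th\'el\`ene \& D. A. Madore, ``Surfaces de del Pezzo sans point rationnel sur un corps de dimension cohomologique un'', \textit{J. Inst. Math. Jussieu} \textbf{3} (2004), 1--16.

\bibitem{ELW} H. Esnault, M. Levine \& O. Wittenberg, ``Index of varieties over Henselian fields and Euler characteristics of coherent sheaves'', \textit{J. Algebraic Geom.} \textbf{24} (2015), 693--718.

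\bibitem{GS} F. Gambardella \& H. C. Shaw, ``Stability of the Kato--Kuzumaki's properties under field extensions'', arXiv:2511.05201.

\bibitem{KK} K. Kato \& T. Kuzumaki, ``The dimension of fields and algebraic $K$-theory'', \textit{J. Number Theory} \textbf{24} (1986), 229--244.

\bibitem{Lang} S. Lang, ``On quasi algebraic closure'', \textit{Ann. of Math.} \textbf{55} (1952), 373--390.

\bibitem{Leep} D. B. Leep, ``Systems of quadratic forms'', \textit{J. reine angew. Math.} \textbf{350} (1984), 109--116.

\bibitem{HTT} J. Lurie, \textit{Higher Topos Theory}, Ann. of Math. Studies \textbf{170}, Princeton (2009).

\bibitem{M} A. S. Merkurjev, ``On the norm residue symbol of degree $2$'', \textit{Dokl. Akad. Nauk SSSR} \textbf{261} (1981), 542--547.

\bibitem{Mu} A. S. Merkurjev, ``Simple algebras and quadratic forms'', \textit{Math. USSR Izvestiya} \textbf{38} (1992), 215--221.

\bibitem{SVdB} A. Schofield \& M. Van den Bergh, ``The index of a Brauer class on a Brauer--Severi variety'', \textit{Trans. Amer. Math. Soc.} \textbf{333} (1992), 729--739.

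\bibitem{Serre} J-P. Serre, \textit{Cohomologie galoisienne}, fifth edition, Lecture Notes in Math. \textbf{5}, Springer (1994).

\bibitem{Th} R. W. Thomason, ``Algebraic $K$-theory of group scheme actions'', in \textit{Algebraic Topology and Algebraic $K$-Theory}, Ann. of Math. Studies \textbf{113}, Princeton (1987), 539--563.
\end{thebibliography}
\end{document}
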